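\documentclass{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the asymptotic formula for labelled planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gim\'enez and Noy that there are asymptotically $g\,n^{-7/2}\gamma^n n!$ labelled planar graphs on $n$ vertices, with closed expressions for both constants. The starting point is the classical formula for 3-connected planar maps. After one change of variable, every identity can be checked by hand and every inequality follows from crude bounds. Singularity analysis is applied only at the last step, and no asymptotic result on 2-connected graphs is used.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

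The purpose of this paper is to give a short and self-contained derivation of the asymptotic number of planar graphs. Graphs are simple and labelled, and $g_n$ and $c_n$ denote the numbers of planar graphs and of connected planar graphs with vertex set $\{1,\dots,n\}$.

\begin{theorem}[Gim\'enez and Noy \cite{GN}]\label{th:main}
As $n\to\infty$,
$$
 g_n\sim g\, n^{-7/2}\gamma^n n!,\qquad c_n\sim c\, n^{-7/2}\gamma^n n!.
$$
The constants are the elementary functions \eqref{eq:constants} of the root of one explicit equation. Their values are $\gamma=27.2268777685\ldots$, $g\approx 0.4260938569\cdot10^{-5}$ and $c\approx 0.4104361100\cdot 10^{-5}$.
\end{theorem}

The original proof has two stages. Bender, Gao and Wormald \cite{BGW} first went from 3-connected to 2-connected graphs. They showed that the generating function of planar networks has a single dominant singularity, and they expanded it there. Gim\'enez and Noy then integrated that function to obtain the series $B$ of 2-connected graphs, and expanded $B$ to fifth order, in both cases by computer algebra. A numerical inequality allowed them to invert the expansion and reach connected graphs.

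Later work changed parts of this scheme. Chapuy, Fusy, Kang and Shoilekova \cite{CFKS} replaced the integration by the dissymmetry theorem and a bijection for pointed maps. Gim\'enez, Noy and Ru\'e \cite{GNR} carried out the expansions for general classes with prescribed 3-connected components. Stufler \cite{S} gave a probabilistic proof without integration, based on large deviation theorems for heavy-tailed random walks. In each approach the asymptotic behaviour of the 2-connected class has to be determined on the way.

Our proof is simpler for three reasons.
\begin{enumerate}
\item We work with a coordinate $q$ in which the integral takes one line, and $B$, $B'$ and $B''$ have one-line expressions.
\item The two inequalities that rule out an earlier branch point, namely \eqref{eq:bounds} and Claim~\ref{cl:bound}, can be read off from the formulas with no numerical work.
\item Networks are studied only for positive real values of the variables. Neither their series nor $B$ is continued beyond its disc of convergence.
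\end{enumerate}
We assume only the classical decompositions of graphs, Whitney's embedding theorem, the Mullin--Schellenberg formula, and two textbook facts on power series. They are recalled in Section~\ref{sec:pre}. Section~\ref{sec:B} computes $B$ on the real axis, Section~\ref{sec:est} proves the theorem, and the appendix lists numerical values.

Several ingredients come from earlier work. The equations for networks are due to Walsh \cite{W} and were applied to planar graphs in \cite{BGW}, which is also the source of the parameter $t$. Our formula for $B$ is that of \cite[Lemma~5]{GN} in other coordinates. The function $\psi$ and the identity \eqref{eq:C} are also taken from \cite{GN}. That paper records a remark of Flajolet that the underlying algebraic curve is rational; our $q$ is a particularly convenient parameter on it, which we have not met in the literature. Cancellations such as those in Lemma~\ref{le:local} are obtained in \cite{GNR} by undetermined coefficients; see also Drmota and Salvy \cite{DS} for general results on the transfer of singularities. Whatever we need from these papers is proved below.

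\section{Preliminaries}\label{sec:pre}

We begin with the two analytic tools, which are Theorem IV.6 and a special case of Corollary VI.1 in \cite{FS}.

\begin{prop}[Pringsheim's Theorem]\label{pr:pring}
Suppose that a power series with nonnegative coefficients is the Taylor series at $0$ of a function analytic at every point of $[0,a)$. Then it converges to that function on $[0,a)$.
\end{prop}

\begin{prop}[Transfer Theorem; square-root case]\label{pr:transfer}
Let $f(w)$ be analytic in $|w|<\rho$, with an analytic continuation to every point $w\ne\rho$ of the circle $|w|=\rho$. Suppose that $f(w)=h(\sqrt{1-w/\rho})$ for real $w<\rho$ close to $\rho$, where $h$ is analytic at $0$ and $h'(0)\neq0$. Then
$$
 [w^n]f(w)\sim-\frac{h'(0)}{2\sqrt\pi}\,n^{-3/2}\rho^{-n}.
$$
\end{prop}

(By compactness of the circle, such an $f$ is analytic in a $\Delta$-domain, as \cite{FS} requires.) The only enumerative input is the following exact formula.

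\begin{prop}[Mullin and Schellenberg \cite{MS}]\label{pr:MS}
Let $M(x,z)$ count rooted 3-connected planar maps with at least four vertices, where $x$ marks vertices and $z$ marks edges. Then
$$
 \frac{M(x,z)}{x^2z}=\frac z{1+z}-\frac{xz^2}{1+xz}-A,\qquad
 A=\frac{z(1+U)^2(1+V)^2}{(1+U+V)^3},
$$
where $U$ and $V$ are the power series with $U=xz(1+V)^2$ and $V=z(1+U)^2$.
\end{prop}

Put $G(w)=\sum g_nw^n/n!$, $C(w)=\sum c_nw^n/n!$ and $F(w)=wC'(w)$. Let $B(x,y)$ be the exponential generating function of 2-connected planar graphs, the single edge included, with $x$ marking vertices and $y$ marking edges. We write $B(x)=B(x,1)$.

A \emph{network} is a connected graph with an ordered pair of unlabelled vertices, the poles, which is 2-connected and planar once the poles are made adjacent. Let $D(x,y)$ be the exponential generating function of networks, the poles not being counted. The decomposition theorem of Trakhtenbrot \cite{T,W} says that networks are generated, each in exactly one way, by the following rules.
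\begin{itemize}
\item A network is a nonempty set of pieces glued at their poles. At most one piece is a single edge, and the others are series or polyhedral networks.
\item A series network is a non-series network followed by an arbitrary network, the two sharing one pole, which becomes a labelled vertex.
\item A polyhedral network is a 3-connected planar graph in which an edge joining the poles has been deleted and every other edge has been replaced by a network.
\end{itemize}

\begin{lemma}\label{le:eqs}
We have $G=e^C$ and $F=w\,e^{B'(F)}$. Moreover
\begin{equation}\label{eq:BD}
 \frac{\partial B}{\partial y}=\frac{x^2}2\,\frac{1+D}{1+y},
\end{equation}
and $z=D(x,y)$ solves the equation $H=2\log(1+y)$, where
\begin{equation}\label{eq:H}
 H=2\log(1+z)-\frac z{1+z}-\frac{xz^2}{1+xz}+A.
\end{equation}
\end{lemma}

\begin{proof}
A graph is a set of components. A vertex-rooted connected graph is a set of blocks through the root, with a rooted connected graph attached at each of their other vertices. This gives the first two equations.

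Directing and deleting an edge of a 2-connected graph leaves either two isolated poles or a network with nonadjacent poles. These objects are counted by $(1+D)/(1+y)$, which gives \eqref{eq:BD}.

The generating function $S$ of series networks satisfies $S=x(D-S)D$, so that $S=xD^2/(1+xD)$. A 3-connected planar graph has exactly two embeddings in the oriented sphere \cite{Wh}, and rooted maps have no symmetries. Hence polyhedral networks are counted by $M(x,D)/(2x^2D)$, and
$$
 1+D=(1+y)\exp\left(\frac{xD^2}{1+xD}+\frac{M(x,D)}{2x^2D}\right).
$$
Now take logarithms and apply Proposition~\ref{pr:MS}.
\end{proof}

In all the bivariate series above, the coefficient of each power of $y$ or $z$ is a polynomial in $x$. We may therefore give $x$ any fixed positive value.

\section{Analysis of $B(x)$ on the real axis}\label{sec:B}

We replace $z$ by a new variable $q$. For $x>0$, $q\ge0$ and $xq^2<1$, put
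\begin{equation}\label{eq:coords}
\begin{gathered}
 p=xq,\qquad u=pq,\qquad \lambda=\frac{1-u}{1+p},\qquad
 m=\frac{(1-u)^2}{(1+p)(1+q)},\\
 z=q\left(1-\frac um\right).
\end{gathered}
\end{equation}

\begin{lemma}\label{le:A}
For fixed $x>0$ and small $q$, this substitution gives $A=qm$.
\end{lemma}

\begin{proof}
Start from a small $z$, let $\Sigma=1+U+V$, and define
$$
 q=\frac{V(1+V)}{(1+U)\Sigma}=z+O(z^2).
$$
Since $x=U(1+U)^2/(V(1+V)^2)$, we have $p=U(1+U)/((1+V)\Sigma)$ and $u=UV/\Sigma^2$. The identity $(1+V)\Sigma+U(1+U)=\Sigma^2-UV$ and its mirror image give
$$
 1+p=\frac{(1-u)\Sigma}{1+V},\qquad 1+q=\frac{(1-u)\Sigma}{1+U},\qquad
 m=\frac{(1+U)(1+V)}{\Sigma^2}.
$$
Hence $q(1-u/m)=V/(1+U)^2=z$ and $qm=V(1+V)^2/\Sigma^3=A$.
\end{proof}

From here on $A$ means $qm$, and $z$ and $H$ are functions of $(x,q)$. Subscripts $x$ and $q$ denote partial derivatives in these coordinates. We have
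\begin{equation}\label{eq:ids}
 \frac1{1+p}+\frac1{1+q}-1=\frac m{1-u},\qquad A(1-\lambda)=u\lambda^2,
\end{equation}
the second identity because $1-\lambda=p(1+q)/(1+p)$. Logarithmic differentiation gives
\begin{equation}\label{eq:logder}
 \frac{qm_q}m=\frac{m-4u}{1-u}-1,\qquad
 \frac{xm_x}m=\frac{\lambda-2u}{1-u}-1,\qquad
 \frac{x\lambda_x}\lambda=\frac{\lambda-u}{1-u}-1,
\end{equation}
and consequently
\begin{equation}\label{eq:dz}
\begin{aligned}
 z_q&=1-\frac um\left(3-\frac{qm_q}m\right)=\frac{m-4u}{m(1-u)},\\
 xz_x&=-\frac{qu}m\left(1-\frac{xm_x}m\right)=-\frac{qu}m\cdot\frac{2-\lambda}{1-u}.
\end{aligned}
\end{equation}

For fixed $x$, the ratio $u/m$ increases with $q$ from $0$ to $\infty$. Let $q^*(x)$ be the point where it equals $1/4$. We work in the region $\mathcal R=\{0\le q\le q^*(x)\}$, whose upper boundary is the curve $\Gamma=\{m=4u\}$.

On $\Gamma$ we have $z_q=0$. Below $\Gamma$ we have $z_q>0$, so $(x,z)$ is a second system of coordinates there. We denote the partial derivatives in $(x,z)$ by the subscripts $1$ and $2$. Thus
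\begin{equation}\label{eq:chain}
 f_q=f_2z_q,\qquad f_x=f_1+f_2z_x.
\end{equation}
The next lemma contains all the integration that is needed.

\begin{lemma}\label{le:Omega}
We have $A_1=-q^2\lambda^2$ and $A_2=m^2$. Let $L(s)=s-\log(1+s)$ and
$$
 \Omega=L(p)+x^2L(q)+\tfrac32p^2+2x\log(1-u).
$$
Then $\Omega_2=x^2A$, and
$$
 \Omega_1=2xL(q)+u(1+\lambda)+2\log(1-u),\qquad
 \Omega_{11}=2L(q)-q^2(1-\lambda^2).
$$
\end{lemma}

\begin{proof}
We use \eqref{eq:ids}--\eqref{eq:chain} throughout. First, $A_q=m(m-4u)/(1-u)=m^2z_q$, and then
$$
 xA_1=A\left(\frac{\lambda-2u}{1-u}-1+\frac{u(2-\lambda)}{1-u}\right)
 =A(\lambda-1)=-u\lambda^2 .
$$
Next,
$$
 \Omega_q=x^2q\left(\frac1{1+p}+\frac1{1+q}+3-\frac4{1-u}\right)
 =x^2q\,\frac{m-4u}{1-u}=x^2Az_q.
$$
To obtain $\Omega_1$, add the two expressions
$$
 \Omega_x=2xL(q)+3u+2\log(1-u)-u\,\frac{2-\lambda}{1-u},\qquad
 -\Omega_2z_x=u^2\,\frac{2-\lambda}{1-u}.
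$$
Finally $\Omega_{12}=(x^2A)_1=xA(1+\lambda)$, so that
$$
 x\Omega_{11}=2xL(q)+u+\frac{u\lambda(\lambda-u)-2u+u^2(2-\lambda)(1+\lambda)}{1-u}.
$$
The last numerator is $u(1-u)(\lambda^2-2)$.
\end{proof}

It follows from \eqref{eq:H} and Lemma~\ref{le:Omega} that $dH=\beta\,dz-\alpha\,dx$, where
\begin{equation}\label{eq:ab}
 \alpha=q^2\lambda^2+\frac{z^2}{(1+xz)^2},\qquad
 \beta=m^2+\frac1{(1+xz)^2}-\frac{z^2}{(1+z)^2}.
\end{equation}
In $\mathcal R$ we have $4u\le m\le1$ and $0\le z\le q$. In particular $xz^2\le u<1$, which says that $z/(1+z)<1/(1+xz)$. Therefore
\begin{equation}\label{eq:bounds}
 0\le\alpha\le2q^2,\qquad \beta>m^2>0\qquad\text{in }\mathcal R.
\end{equation}

We now find where the level curve $H=\log4$, which corresponds to $y=1$, meets $\Gamma$. For $0<t<1$ set
\begin{equation}\label{eq:t}
 p=\frac{(1-t)^2}{4t},\qquad q=\frac{4t^2}{(1-t)(1+3t)},\qquad x=\frac pq.
\end{equation}
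Then $1+p$, $1+q$ and $1-u$ are equal to $(1+t)^2$ divided by $4t$, by $(1-t)(1+3t)$ and by $1+3t$, respectively. Hence $m=4t(1-t)/(1+3t)=4u$. As $t$ increases, $z=3q/4$ increases from $0$ to $\infty$ and $x$ decreases from $\infty$ to $0$. So \eqref{eq:t} describes all of $\Gamma$, and by \eqref{eq:bounds} the function $H$ increases strictly with $t$. By \eqref{eq:H}, it tends to $0$ as $t\to0$ and to $\infty$ as $t\to1$.

Let $t_0$ be the unique root of $H=\log 4$ on $\Gamma$, and let $(x,q)=(R,q_0)$ be the corresponding point. For $0<x<R$ we have $H(x,q^*(x))>\log4$, while $H(x,0)=0$ and $H_q=\beta z_q>0$ below $\Gamma$. Thus the equation $H=\log4$ has a unique solution $q(x)\in(0,q^*(x))$, and it is analytic in $x$. Moreover $q(x)\to q_0$ as $x\uparrow R$, because $q_0$ is the only solution in $[0,q_0]$ when $x=R$.

Define
\begin{equation}\label{eq:Phi}
\begin{aligned}
 E&=L(z)-L(q)+2z-2(1+z)\log\frac{1+z}2,\\
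 4\Phi&=x^2E+\tfrac12x^2z^2-L(xz)-L(p)-\tfrac32p^2-2x\log(1-u).
\end{aligned}
\end{equation}
The sum $4\Phi+\Omega$ is an elementary function of $x$ and $z$ alone, so Lemma~\ref{le:Omega} gives
\begin{equation}\label{eq:dPhi}
\begin{gathered}
 4\Phi_1=2xE+\frac{x^2z^3}{1+xz}-u(1+\lambda)-2\log(1-u),\qquad
 4\Phi_2=x^2(\log4-H),\\
 4\Phi_{11}=2E+z^2+q^2-\alpha,\quad
 4\Phi_{12}=x^2\alpha+2x(\log4-H),\quad
 4\Phi_{22}=-x^2\beta.
\end{gathered}
\end{equation}
On the level curve $H=\log4$, the quantity $\Phi_{11}-\Phi_{12}^2/\Phi_{22}$ is therefore equal to
\begin{equation}\label{eq:K}
 K=\tfrac14\left(2E+z^2+q^2-\alpha+x^2\alpha^2/\beta\right).
\end{equation}
All these expressions are analytic in $(x,q)$ on a neighbourhood of $\mathcal R$, \emph{including} $\Gamma$.

\begin{lemma}\label{le:B}
The series $B(x)$ converges for $0<x<R$. At the point $(x,q(x))$ we have $z\ge1$ and
$$
 B(x)=\Phi,\qquad B'(x)=\Phi_1,\qquad B''(x)=K.
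$$
\end{lemma}

\begin{proof}
Fix $x\in(0,R)$. The function $y=e^{H/2}-1$ of $q$ has positive derivative on $[0,q^*(x))$, and maps it onto an interval $[0,y^*)$ with $y^*>1$. So $q$ and $z$ are analytic functions of $y\in[0,y^*)$. By Lemmas~\ref{le:eqs} and~\ref{le:A} and the uniqueness of compositional inverses, the Taylor series of $z$ at $y=0$ is $D(x,y)$. Proposition~\ref{pr:pring} now shows that $z=D(x,y)\ge y$ on the whole interval.

We claim that on this interval
$$
 B(x,y)=\Phi+\frac{x^2}2(1+z)\log\frac{1+y}2.
$$
The right-hand side vanishes at $y=0$. When it is differentiated in $y$, the terms containing $dz/dy$ cancel, because $\Phi_2=-\frac{x^2}2\log\frac{1+y}2$. What remains is $\frac{x^2}2\frac{1+z}{1+y}$, and the claim follows by integrating \eqref{eq:BD} term by term.

Setting $y=1$ and rearranging nonnegative terms, we get $B(x)=\Phi$. Now let $x$ vary. Along the level curve, $\Phi_2=0$ and $dz/dx=-\Phi_{12}/\Phi_{22}$. Hence $B'=\Phi_1$ and $B''=K$.
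\end{proof}

\section{Asymptotic estimates}\label{sec:est}

By Lemma~\ref{le:eqs}, the series $F$ is the compositional inverse of
$$
 \psi(x)=x\,e^{-B'(x)},
$$
which is analytic in the disc $|x|<R$. The following bound shows that its derivative $\psi'=e^{-B'}(1-xB'')$ has no zero there.

\begin{claim}\label{cl:bound}
If $|x|<R$, then $|xB''(x)|\le 1/2$.
\end{claim}

\begin{proof}
Since $B$ has nonnegative coefficients, we may assume that $0<x<R$. From $1\le z\le q$ we get $E\le2z\le2q^2$ and $x\le u$. From \eqref{eq:bounds} we get $x^2\alpha^2\le4u^2\le m^2<\beta$. Hence \eqref{eq:K} gives $4xK\le6u+x\le7u\le7/4$.
\end{proof}

Let $\rho=\lim_{x\uparrow R}\psi(x)=R\,e^{-\Phi_1(R,q_0)}$.

\begin{lemma}\label{le:global}
The series $F$ converges for $|w|\le\rho$, and $F(\rho)=R$. The functions $F$, $C$ and $G$ continue analytically to every point $w\neq\rho$ with $|w|=\rho$. For $0<w<\rho$ and $x=F(w)$,
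\begin{equation}\label{eq:C}
 wF'(w)=\frac x{1-xB''(x)},\qquad C(w)=x-xB'(x)+B(x).
\end{equation}
\end{lemma}

\begin{proof}
By Claim~\ref{cl:bound}, $\psi$ maps $[0,R)$ increasingly onto $[0,\rho)$ and has an analytic inverse. Proposition~\ref{pr:pring} and monotone convergence give the first assertion.

Let $|w|=\rho$ and $w\ne\rho$. Since $F=w+w^2+\cdots$ has nonnegative coefficients, $|F(w)|<R$. So $\psi$ is analytic with nonzero derivative at $F(w)$, and its local inverse continues $F$ to $w$. This also continues $C=\int F\,dw/w$ and $G=e^C$.

Finally, $dw/w=(1-xB'')\,dx/x$. This is the first identity in \eqref{eq:C}. It also shows that $dC=x\,dw/w=(1-xB'')\,dx$, which integrates to the second.
\end{proof}

It remains to examine the point $w=\rho$. Set
\begin{equation}\label{eq:tau}
 \tau=x\left(\frac\alpha\beta-z_x\right)=\frac{x\alpha}\beta+\frac{qu(2-\lambda)}{m(1-u)},
 \qquad \eta=1-xK.
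\end{equation}
At $(R,q_0)$ we have $\tau>0$, and $\eta\ge1/2$ by Claim~\ref{cl:bound}. In particular $H_x=-\beta\tau/x\ne0$ there. So near $(R,q_0)$ the level curve $H=\log4$ is the graph of an analytic function $x$ of $q$. A dot will denote differentiation with respect to $q$ along this curve.

\begin{lemma}\label{le:local}
Along the curve, $\dot x/x=z_q/\tau$. At $q=q_0$ we have
$$
 \dot x=0,\qquad z_{qq}=-\frac3{q(1-u)},\qquad \dot K=\frac{m^2\tau^2}{2q}.
$$
\end{lemma}

\begin{proof}
The first assertion restates $\beta(z_q+z_x\dot x)=\alpha\dot x$. At $q_0$ we have $z_q=0$. Thus $\dot x=0$, and a dot has the same effect there as a subscript $q$. Since $m=4u$, equation \eqref{eq:logder} gives $m_q=-m/q$. Hence $(m-4u)_q=-3m/q$, and $z_{qq}$ follows from \eqref{eq:dz}.

Equating the mixed derivatives in \eqref{eq:chain} gives $(f_1)_q+(f_2)_qz_x=(f_2)_xz_q$. We take $f=\Phi_1$ and $f=\Phi_2$, for which this identity extends to $\Gamma$ by continuity. On $\Gamma$ it becomes
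$$
 (\Phi_{11})_q=-z_x(\Phi_{12})_q,\qquad (\Phi_{12})_q=-z_x(\Phi_{22})_q.
$$
Now differentiate $K=\Phi_{11}-\Phi_{12}^2/\Phi_{22}$ at $q_0$, where $-\Phi_{12}/\Phi_{22}=\alpha/\beta$:
$$
 \dot K=(\Phi_{11})_q+2\frac\alpha\beta(\Phi_{12})_q+\frac{\alpha^2}{\beta^2}(\Phi_{22})_q
 =\left(\frac\alpha\beta-z_x\right)^2(\Phi_{22})_q.
$$
By \eqref{eq:ab} we have $\beta_q=2mm_q$ on $\Gamma$, so that $(\Phi_{22})_q=x^2m^2/(2q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Along the curve, $w=xe^{-\Phi_1}$ is an analytic function of $q$ which equals $\rho$ at $q_0$. Since $\dot\Phi_1=K\dot x$, we have $\dot w/w=\eta z_q/\tau$. Lemma~\ref{le:local} then gives
$$
 1-\frac w\rho=\frac{3\eta}{2q_0(1-u)\tau}\,(q-q_0)^2+O\big((q-q_0)^3\big),
$$
with the coefficient evaluated at $(R,q_0)$. The points $(x,q(x))$ have $z_q>0$, and $z_{qq}<0$ at $(R,q_0)$, so they approach $q_0$ from the side $q<q_0$. Take the square root and invert. For $w<\rho$ close to $\rho$, we find that $q=q(F(w))$ is a function of $X=\sqrt{1-w/\rho}$, analytic at $X=0$, with
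\begin{equation}\label{eq:qX}
 q=q_0-\sqrt{\frac{2q_0(1-u)\tau}{3\eta}}\;X+O(X^2).
\end{equation}

Consider planar graphs with two marked vertices. By Lemmas~\ref{le:B} and~\ref{le:global}, their generating function is
$$
 J(w)=\sum_n n^2g_n\frac{w^n}{n!}=e^{C}\left(F^2+wF'\right)
 =e^{x-x\Phi_1+\Phi}\left(x^2+\frac x{1-xK}\right).
$$
The last expression is analytic in $q$ at $q_0$, and hence in $X$ at $0$. The derivatives $\dot x$, $\dot\Phi=\Phi_1\dot x$ and $\dot\Phi_1=K\dot x$ all vanish at $q_0$, so only $K$ contributes to $\dot J$. Put $\nu=R-R\Phi_1+\Phi$. Since $Rm=4Ru=4p^2$, we obtain
$$
 \dot J=e^\nu\,\frac{R^2}{\eta^2}\,\dot K=e^\nu\,\frac{8p^4}{q_0}\left(\frac\tau\eta\right)^2>0 .
$$

By \eqref{eq:qX} and Lemma~\ref{le:global}, Proposition~\ref{pr:transfer} applies to $J$ and yields $n^2g_n/n!\sim g\,n^{-3/2}\rho^{-n}$. The same computation applies to $\sum n^2c_nw^n/n!=x/(1-xK)$, without the factor $e^\nu$. The constants are
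\begin{equation}\label{eq:constants}
 \gamma=\frac{e^{\Phi_1}}R,\qquad
 c=8p^4\sqrt{\frac{1-u}{6\pi q}}\left(\frac\tau\eta\right)^{5/2},\qquad
 g=c\,e^{R-R\Phi_1+\Phi},
\end{equation}
where every function is evaluated at the point \eqref{eq:t} with $t=t_0$.
\end{proof}

\section{Concluding remarks}

The proof shows where the exponent $-7/2$ comes from. The map $(x,q)\mapsto(x,z)$ folds along $\Gamma$, so $q$ has a square-root singularity at $\rho$. The functions $x$, $B$ and $B'$ are stationary in $q$ at the fold, and $B''$ is the first derivative that is not. Two vertices must therefore be marked before the square root appears, and this multiplies the usual $n^{-3/2}$ by $n^{-2}$.

We have treated only the enumeration theorem of \cite{GN}, and not the limit laws proved there. We also do not recover the estimate of \cite{BGW} for 2-connected graphs. That would require a study of $B$ on the whole circle $|x|=R$, which the strict inequality $|F(w)|<R$ in the proof of Lemma~\ref{le:global} allowed us to omit.

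\section*{Appendix}

The values below serve only to turn \eqref{eq:constants} into decimals. On $\Gamma$ we have
$$
 \frac z{1+z}=\frac{3t^2}{1+2t},\qquad
 \frac{xz^2}{1+xz}=\frac{9t^2(1-t)}{(3+t)(1+3t)^2},\qquad
 A=\frac{16t^3}{(1+3t)^2}.
$$
The equation $H=\log 4$ for $t_0$ thus reads
$$
 \log\frac{1+2t}{2(1-t)(1+3t)}=\frac{t^2(1-t)(18+36t+5t^2)}{2(3+t)(1+2t)(1+3t)^2},
$$
which is the equation found in \cite{BGW,GN}. At its root,
$$
\begin{array}{rclcrcl}
 t_0&\approx&0.6263716633065, &\qquad& R&\approx&0.0381910976694,\\
 p&\approx&0.0557169737067, && q&\approx&1.4588995107981,\\
 u&\approx&0.0812854656839, && \lambda&\approx&0.8702280603582,\\
 \alpha&\approx&2.7149212256141, && \beta&\approx&0.7541125741791,\\
 E&\approx&1.7914630902166, && \Phi&\approx&0.0007396995711,\\
 \Phi_1&\approx&0.0390518028246, && K&\approx&1.0519667563202,\\
 \tau&\approx&0.5860073908325, && \nu&\approx&0.0374393660247.
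\end{array}
$$
These give $\gamma\approx27.22687776859$, $c\approx0.41043611003\cdot10^{-5}$ and $g\approx0.42609385692\cdot10^{-5}$, in agreement with \cite{GN}.

\end{document}
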